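\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cl}{\mathfrak{C}}
\newcommand{\Dens}{\mathfrak{P}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Num}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nsum}{\sideset{}{'}\sum_{a,b}}
\renewcommand{\phi}{\varphi}
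\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{THE OPTIMAL TALAGRAND INEQUALITY FOR EVEN FERMIONIC DENSITIES AND THE DIAMETER OF THE FERMIONIC $2$-WASSERSTEIN SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the probability densities in the Clifford algebra with $n$ generators, equipped with the transport distance $d$ of Carlen and Maas, and let $S$ be the entropy relative to the trace. Carlen and Maas proved the Talagrand inequality $d(\rho,I)^2\le 2S(\rho)$. We show that the even densities, which are those allowed by parity superselection, satisfy $d(\rho,I)^2\le S(\rho)$, and that this constant is optimal. More precisely, when $n$ is even, a Gaussian density is farthest from $I$ among all even densities of any prescribed entropy, and the even densities have diameter exactly $\sqrt n\int_0^1\sqrt{\arctanh(y)/y}\dd y$. For arbitrary densities we obtain $d(\rho,I)^2\le S(\rho)+C\log^2(2+S(\rho))$, and the same diameter up to an error that vanishes as $n\to\infty$. The main step is to show that, among even densities of given entropy, Gaussians dissipate the least entropy under the Fermionic Fokker-Planck equation. For pure initial data this proves the case of even inputs and equal attenuation coefficients of Bravyi's minimum output entropy conjecture.
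\end{abstract}

\tableofcontents

\section{Introduction}

Talagrand's inequality \cite{Tal96} bounds the $2$-Wasserstein distance from a probability measure to the Gaussian measure in terms of their relative entropy. Otto and Villani \cite{OV00} explained it dynamically: the Fokker-Planck evolution carries the one measure to the other, its squared speed is the rate at which it dissipates entropy, and so a lower bound on this rate is an upper bound on the length of the path.

Carlen and Maas \cite{CM14} transferred this picture to $n$ Fermionic degrees of freedom. On the set $\Dens$ of probability densities in the Clifford algebra generated by $Q_1,\dots,Q_n$, they constructed a distance $d$ for which Gross's Fermionic Mehler semigroup $\cP_t$ \cite{G75} is the gradient flow of $S(\rho)=\tau(\rho\log\rho)$. From the logarithmic Sobolev inequality of Carlen and Lieb \cite{CL93} they derived
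\begin{equation}\label{old}
S(\cP_t\rho)\le e^{-2t}S(\rho)\qquad\text{and}\qquad d(\rho,I)\le\sqrt{2S(\rho)}\ ,
\end{equation}
and hence, for even $n$, the bound $\diam(\Dens)\le 2\sqrt{n\log2}\approx1.67\sqrt n$. They conjectured that $S$ is geodesically $1$-convex, and proved it in \cite{CM17}. This led to a theory of curvature for quantum Markov semigroups \cite{CM20,DR20,MWZ24}, which includes dimensional refinements \cite{WZ23}.

The constants in \eqref{old} are optimal, as the densities $I+\eps Q_1$ show, and for the same reason the convexity constant cannot be improved. However, there is a difference from the classical case. Since the generators anticommute, these examples cannot be multiplied together to give examples of large entropy. They are also excluded by the parity superselection rule, under which a physical state is an \emph{even} element of the algebra. The natural even examples are, for $n=2m$, the Gaussian densities
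\begin{equation}\label{gauss}
\gamma_z=\prod_{r=1}^m\big(I+z\,iQ_{2r-1}Q_{2r}\big)\ ,\qquad -1\le z\le1\ ,
\end{equation}
and these relax twice as fast.

Whether Gaussians are extremal is a question with some history. Bravyi \cite{Br05} conjectured that they minimize the output von Neumann entropy of Fermionic product channels, of which $\cP_t$ is the isotropic example. He computed the minimum over Gaussian inputs, and proved the conjecture for two modes, and for three modes in the even case. See \cite{SNSEL26} for a recently solved degenerate channel. The problem in which the input entropy is prescribed was solved for the discrete cube by Wyner and Ziv \cite{WZ73}; see also \cite{PS19}. For depolarized qubits it was solved by Beigi and Mehrabi \cite{BM26}, following \cite{Be21}. For Bosons, we refer to \cite{DTG17} for one mode, and to \cite{OAI26,BM26} for many modes. The proofs for bits and qubits, like the proof in \cite{CL93}, use induction on the number of variables. This is not directly available for even densities, since splitting off a generator leads to densities that are not even.

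Our purpose is to show that the densities \eqref{gauss} are indeed extremal, and to replace \eqref{old} by the resulting exact inequalities. Put
\begin{equation}\label{phiell}
\phi(z)=\int_0^z\arctanh(y)\dd y\ ,\qquad \ell(z)=\int_0^z\sqrt{\frac{\arctanh (y)}{y}}\dd y\ .
\end{equation}
We prove in Theorems \ref{thm:diss} and \ref{thm:tal} that if $\rho$ is even and $S(\rho)=\frac n2\phi(z)$ with $0\le z\le1$, then
\begin{equation}\label{new}
S(\cP_t\rho)\le\frac n2\,\phi(e^{-2t}z)\le e^{-4t}S(\rho)
\qquad\text{and}\qquad
d(\rho,I)\le\frac{\sqrt n}{2}\,\ell(z)\le\sqrt{S(\rho)}\ .
\end{equation}
When $n$ is even, $\gamma_z$ gives equality in the first inequality of each chain, and the even densities have diameter exactly $\ell(1)\sqrt n\approx1.10\sqrt n$. In Theorem \ref{thm:all} we remove the assumption of evenness, at the price of an additive error in the distance that tends to zero as the entropy grows. In particular,
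\begin{equation*}
\diam(\Dens)=\ell(1)\sqrt n+O\big(n^{-1/2}\log^2n\big)\ .
\end{equation*}

The proof passes through a stronger inequality, which compares $S(\rho)$ with a form that is cubic in $\rho^{1/3}$. Even densities can be multiplied together, so it suffices to prove this inequality asymptotically as $n\to\infty$. We take an optimizer and add up its second variations in about $n^2$ directions, one for each pair of generators. With the exponent $1/3$, each second variation consists of a polynomial part, which is controlled by the Euler-Lagrange equation, and a part given by a positive definite kernel. The sum can be non-negative only if the optimizer has asymptotically the same spectral statistics as a Gaussian.

Several of the ideas involved come from elsewhere. The study of logarithmic Sobolev inequalities through their optimizers goes back to Rothaus \cite{Ro81}, and its use for a Gaussian optimizer problem was suggested by the recent Bosonic work \cite{OAI26,GA26}. Summing second variations over a family of directions tied to the symmetry group is a device of Lawson and Simons \cite{LS73}. Other debts are indicated where they arise.

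\section{The transport metric and the Gaussian densities}

\subsection{The Clifford algebra and its even part}

Let $\Cl$ be the Clifford algebra with self-adjoint generators satisfying $\{Q_j,Q_k\}=2\delta_{jk}I$, where $\{A,B\}=AB+BA$. As in \cite{CM14} we realize it on $\C^{2^n}$, so that $\tau=2^{-n}\tr$ vanishes on all non-trivial monomials. We write $\|A\|_p=\tau(|A|^p)^{1/p}$. When matrix entries are taken in the eigenbasis of a density, $\lambda_a$ denotes its eigenvalues and $\sum'_{a,b}$ stands for $2^{-n}\sum_{a,b}$.

Let $\sigma_j$ be the $*$-automorphism that changes the sign of $Q_j$ and fixes the other generators. The $\sigma_j$ commute and preserve $\tau$. Put $\Gamma=\sigma_1\cdots\sigma_n$. An element $A$ is \emph{even} if $\Gamma A=A$ and \emph{odd} if $\Gamma A=-A$. We have $\sigma_jA=Q_j\Gamma(A)Q_j$, and in particular $\sigma_jA=Q_jAQ_j$ for even $A$. The number operator and the Mehler semigroup are
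\begin{equation*}
\Num=\frac12\sum_{j=1}^n(1-\sigma_j)\ ,\qquad \cP_t=e^{-t\Num}\ .
\end{equation*}
Thus $\Num$ multiplies a monomial by its degree, and $\cP_t$ is an average of automorphisms.

Let $\Dens$ be the set of $\rho\ge0$ in $\Cl$ with $\tau(\rho)=1$. Let $\Dens_+$ and $\Dens^\ev$ consist of the invertible and the even densities, respectively. The minimal even projections have trace $2^{-\lfloor n/2\rfloor}$, so that
\begin{equation}\label{maxS}
\max_{\Dens^\ev}S=\lfloor n/2\rfloor\log2\le\frac n2\,\phi(1)\ .
\end{equation}
For $\rho\in\Dens_+$ the entropy dissipation is
\begin{equation}\label{fisher}
\cI(\rho)=-\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}S(\cP_t\rho)=\frac12\sum_{k=1}^nD_k\ ,\qquad D_k=\tau\big[(\rho-\sigma_k\rho)\log\rho\big]\ge0\ .
\end{equation}

\subsection{The Riemannian metric}

Put $\nabla_jA=\frac12(Q_jA-\Gamma(A)Q_j)$. For $\rho\in\Dens_+$ put $\widehat\rho A=\int_0^1\Gamma(\rho)^{1-s}A\rho^s\dd s$, and
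$$\langle\nabla A,\nabla B\rangle_\rho=\sum_j\tau\big[(\nabla_jA)^*\,\widehat\rho\,\nabla_jB\big]\ .$$
Every smooth curve in $\Dens_+$ satisfies $\dot\rho=\sum_j\nabla_j^*(\widehat\rho\,\nabla_jU)$ for some self-adjoint $U(t)$, and its speed is defined to be $\|\nabla U\|_\rho$. The associated Riemannian distance is $d$. Besides \eqref{old}, we use two facts from \cite[Sections 3 and 4]{CM14}. First, the curve $t\mapsto\cP_t\rho$ has speed $\sqrt{\cI(\cP_t\rho)}$. Second, $d$ extends continuously to $\Dens$. Hence it suffices to prove our inequalities for invertible densities.

\subsection{Gaussian densities}

Define $\gamma_z$ by \eqref{gauss} with $m=\lfloor n/2\rfloor$. The factors commute, and one finds $S(\gamma_z)=m\phi(z)$ and $\cP_t\gamma_z=\gamma_{e^{-2t}z}$. The function $\ell$ gives the distance on the two-point space studied by Maas \cite{Ma11}. The next lemma will show that our upper bounds are attained.

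\begin{lemma}\label{lem:lower}
For $z,z'\in[-1,1]$ we have $d(\gamma_z,\gamma_{z'})\ge\sqrt{m/2}\;|\ell(z)-\ell(z')|$.
\end{lemma}

\begin{proof}
Let $Z_r=iQ_{2r-1}Q_{2r}$ and $Z=\sum_rZ_r$. Along a smooth curve in $\Dens_+$ put $y_r=\tau(\rho Z_r)$, and let $y$ be the mean of the $y_r$. For $j\in\{2r-1,2r\}$, the conditional expectation onto the span of $I$ and $Z_r$ maps $\rho$ to $I+y_rZ_r$ and $\sigma_j\rho$ to $I-y_rZ_r$. By Lieb's concavity theorem \cite{L73}, $\tau(A^{1-s}B^s)$ does not decrease under such a conditional expectation. Therefore
$$\tau(Q_j\,\widehat\rho\,Q_j)=\int_0^1\tau\big[(\sigma_j\rho)^{1-s}\rho^s\big]\dd s\le\int_0^1(1-y_r)^{1-s}(1+y_r)^s\dd s=\frac{y_r}{\arctanh (y_r)}\ ,$$
and the right side is concave in $y_r$. The non-zero components of $\nabla Z$ are $\pm iQ_j$ with $j\le2m$, so $\|\nabla Z\|_\rho^2\le2m\,y/\arctanh(y)$. Since $m\dot y=\langle\nabla Z,\nabla U\rangle_\rho$, the Schwarz inequality shows that the speed is at least $\sqrt{m/2}\,|\frac{\mathrm d}{\mathrm dt}\ell(y)|$. It remains to integrate.
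\end{proof}

\subsection{A cubic Dirichlet form}

\begin{definition}
For $\rho\in\Dens^\ev$ and $X=\rho^{1/3}$ we put $\cE(\rho)=\tau(X^2\Num X)$. If $\rho$ is invertible and $w\in\C$, we also put
$$M_j(w)=\tau\big(X^{3-w}Q_jX^wQ_j\big)\ ,\qquad M(w)=\frac1n\sum_{j=1}^nM_j(w)\ .$$
\end{definition}

By H\"older's inequality, $|M_j(w)|\le1$ for $0\le\Re w\le3$. By Cauchy's estimates,
\begin{equation}\label{cauchy}
|M_j'(w)|\le1\quad\text{and}\quad|M_j''(w)|\le2\qquad\text{for }w=1,2\ .
\end{equation}
Let $\nu$ be the probability measure on $[0,\infty)$ given by
$$\nu=\frac1n\sum_j\nsum\frac{\lambda_a+\lambda_b}2\,|(Q_j)_{ab}|^2\;\delta_{|\log(\lambda_a/\lambda_b)|/6}\ .$$
Symmetrizing in $a$ and $b$, we obtain
\begin{equation}\label{spec}
M(w)=\int\frac{\cosh((3-2w)\xi)}{\cosh3\xi}\dd\nu(\xi)\ ,\qquad
\frac{\cE(\rho)}n=\int\se(\xi)\dd\nu(\xi)\ ,\qquad
\frac{\cI(\rho)}n=\int3\xi\tanh3\xi\dd\nu(\xi)\ .
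\end{equation}
Here and below,
\begin{equation}\label{ehK}
\se(\theta)=\frac12\Big(1-\frac{\cosh\theta}{\cosh3\theta}\Big)\ ,\qquad
\sh(\theta)=\frac12\phi(\tanh3\theta)\ ,\qquad
K(\theta)=\frac{\se'(\theta)}{\sh'(\theta)}=\frac{8\sinh\theta\cosh^3\theta}{9\theta}\ .
\end{equation}
The function $K$ increases from $8/9$ to $\infty$; see Lemma \ref{lem:calc}. When $n$ is even and $z=\tanh3\theta$, the density $\gamma_z$ has $\nu=\delta_\theta$, $\cE=n\,\se(\theta)$ and $S=n\,\sh(\theta)$.

\section{A variational problem for the entropy}\label{sec:var}

Throughout this section we fix $\kappa>8/9$. For each $n$, we let $\rho=X^3$ be any maximizer of $\kappa S-\cE$ on the compact set $\Dens^\ev$. Our aim is to identify the limit of its measure $\nu$ as $n\to\infty$. Constants $C$ and error terms may depend on $\kappa$ and on other fixed parameters, but not on $n$, $j$ or $k$.

\subsection{The first and second variations}

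\begin{lemma}
The maximizer $\rho$ is invertible.
\end{lemma}

\begin{proof}
Suppose that the projection $P$ onto its kernel, which is even, is not zero. If $(I-P)Q_jP=0$ for all $j$, then $P$ commutes with every $Q_j$, so $\Num P=0$ and $P=I$, which is absurd. Hence $\tau(\rho^{2/3}Q_jPQ_j)>0$ for some $j$. Now $\cE(\rho)=\frac12\sum_j\big(1-\tau(\rho^{2/3}Q_j\rho^{1/3}Q_j)\big)$. Replacing $\rho$ by $(1-\eps)\rho+\eps P/\tau(P)$ therefore lowers $\cE$ by at least a positive multiple of $\eps^{1/3}$ for small $\eps$, while $S$ changes by $O(\eps|\log\eps|)$. This contradicts maximality.
\end{proof}

We introduce the centered quantities
$$L=\Num-\cE(\rho)=\frac12\Big(nM(1)-\sum_j\sigma_j\Big)\ ,\qquad V=9\kappa\big(\log X-\tau(X^3\log X)\big)\ .$$
Then $\tau(X^2LX)=\tau(X^3V)=0$, and $\|LA\|_p\le n\|A\|_p$ for all $p$. For even $A$ we define
\begin{align}
\cB(A)&=\int_\R\tau\big(X^{1/2+is}AX^{1/2-is}A\big)\beta(s)\dd s\ ,\qquad\beta(s)=\frac{\pi}{2\cosh^2\pi s}\ ,\nonumber\\
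\cH(A)&=\tau\big(X\{A,LA\}\big)+\tau\big(A^2(LX-XV)\big)-\frac{9\kappa}2\cB(A)+\frac{9\kappa}2\tau(X^2A)^2\ .\label{hess}
\end{align}
No adjoints appear here: these quadratic forms come from symmetric complex bilinear forms. Note that $\cB(A)\ge0$ when $A$ is self-adjoint.

\begin{lemma}\label{lem:EL}
We have the Euler-Lagrange equation
\begin{equation}\label{EL}
\{X,LX\}+L(X^2)=X^2V\ .
\end{equation}
Moreover, $\cH\big(A+\zeta[Q_jQ_k,X]\big)=\cH(A)\ge0$ for all even self-adjoint $A$, all $\zeta\in\C$ and all $j\ne k$.
\end{lemma}

\begin{proof}
By homogeneity, the functional
$$\mathcal G(Y)=\tau(Y^2\Num Y)-\kappa\,\tau(Y^3\log Y^3)+\kappa\,\tau(Y^3)\log\tau(Y^3)+\big(\kappa S(\rho)-\cE(\rho)\big)\tau(Y^3)$$
is non-negative on positive even $Y$, and it vanishes at $X$. Write $V=v(X)$ with $v(x)=9\kappa\log x-3\kappa S(\rho)$. Then
$$\mathcal G(Y)=\tau(Y^2LY)-\tau(f(Y))+\kappa\,\tau(Y^3)\big(\log\tau(Y^3)-1\big)\ ,\qquad f'(x)=x^2v(x)\ .$$
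The vanishing of the first derivative at $X$ is \eqref{EL}. The second derivative of $\tau(f(Y))$ is given by the divided differences of $f'$, and by \eqref{int1} these are
$$\frac{f'(x)-f'(y)}{x-y}=xv(x)+yv(y)+9\kappa\,xy\,\frac{\log x-\log y}{x-y}
=xv(x)+yv(y)+9\kappa\int_\R x^{1/2+is}y^{1/2-is}\beta(s)\dd s\ .$$
Thus $\mathcal G(X+\eps A)=\eps^2\cH(A)+O(\eps^3)$, and $\cH(A)\ge0$ for even self-adjoint $A$.

Conjugation by $e^{\eps Q_jQ_k}$ rotates the generators, so it commutes with $\Num$ and preserves $\mathcal G$. Since $X$ is a critical point, $\cH$ vanishes on the tangent vector $[Q_jQ_k,X]$, which is even and self-adjoint. By non-negativity this vector lies in the kernel of the bilinear form.
\end{proof}

\subsection{Approximate anticommutation}

We now show that for most pairs $j\ne k$, the operator $\rho^{is}Q_j\rho^{-is}$ almost anticommutes with $Q_k$. The reason is that stationarity forces near equality in Lieb's concavity theorem. The exact equality case is due to Petz \cite{Pe86}. Our quantitative argument is in the spirit of Carlen and Vershynina \cite{CV20}, and uses the variational formula of Pusz and Woronowicz \cite{PW75}.

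\begin{lemma}\label{lem:anti}
We have $\cI(\rho)\le Cn$, and for all real $s$,
\begin{equation}\label{anti}
\sum_{j\ne k}\big\|\rho^{1/4}\{\rho^{is}Q_j\rho^{-is},Q_k\}\rho^{1/4}\big\|_2^2\le Cn\sinh^2\pi s\ ,
\end{equation}
with $C$ depending only on $\kappa$.
\end{lemma}

\begin{proof}
For $\omega>0$ and $t>0$ let
$$g_j(\omega)=\tau(\omega^{2/3}Q_j\omega^{1/3}Q_j)\ ,\qquad q_{j,t}(\omega,Y)=\tau(Y^*\omega Y)+t\,\tau\big((Q_j-Y)\omega(Q_j-Y)^*\big)\ .$$
The minimum over $Y$ is computed entry by entry in an eigenbasis of $\omega$. For $\omega=\rho$, the minimizer $Y_{j,t}$ and the minimum are
$$(Y_{j,t})_{ab}=\frac{t\lambda_b}{\lambda_a+t\lambda_b}(Q_j)_{ab}\ ,\qquad q_{j,t}(\rho,Y_{j,t})=\nsum\frac{t\lambda_a\lambda_b}{\lambda_a+t\lambda_b}|(Q_j)_{ab}|^2\ .$$
The two exponents in $g_j$ may be interchanged. Averaging \eqref{int2} over $p=1/3$ and $p=2/3$ thus gives
$$g_j(\omega)=\int_0^\infty\min_Yq_{j,t}(\omega,Y)\dd\mu(t)\ ,\qquad\mathrm d\mu(t)=\frac{\sqrt3}{4\pi}\big(t^{-4/3}+t^{-5/3}\big)\dd t\ .$$
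Define
$$b_{jk}=\int_0^\infty\big[q_{j,t}(\sigma_k\rho,Y_{j,t})-q_{j,t}(\rho,Y_{j,t})\big]\dd\mu(t)\ .$$
We have $q_{j,t}(\sigma_k\rho,Y)=q_{j,t}(\rho,\pm Q_kYQ_k)$, with the plus sign exactly when $j=k$. Hence the integrand is non-negative.

The minimum of $q_{j,t}(\rho+\eps\sigma_k\rho,\cdot)$ increases with $\eps$, and its derivative at $\eps=0$ is $q_{j,t}(\sigma_k\rho,Y_{j,t})$. By Fatou's lemma and the homogeneity of $g_j$, the derivative of $g_j$ at $\rho$ in the direction $\sigma_k\rho-\rho$ is at least $b_{jk}$. The derivative of $S$ in this direction is $-D_k$. Since $\kappa S+\frac12\sum_jg_j$ is stationary, we conclude that
\begin{equation}\label{sumb}
\sum_jb_{jk}\le2\kappa D_k\ .
\end{equation}

The term $j=k$ yields a bound on $D_k$. Indeed, $\tau(\rho Q_kY_{k,t})^2\le\|\rho^{1/2}Q_kY_{k,t}\|_2^2\le q_{k,t}(\sigma_k\rho,Y_{k,t})$, and so
$$D_k\le\nsum\lambda_a|(Q_k)_{ab}|^2\log\Big(1+\frac{\lambda_a}{\lambda_b}\Big)=\int_0^1\tau(\rho Q_kY_{k,t})\frac{\mathrm dt}t
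\le\Big(\frac32\int_0^1q_{k,t}(\sigma_k\rho,Y_{k,t})\,t^{-5/3}\dd t\Big)^{1/2}\ .$$
Thus $D_k^2\le C(g_k(\rho)+b_{kk})\le C(1+2\kappa D_k)$. It follows that $D_k\le C$. By \eqref{fisher} and \eqref{sumb}, both $\cI(\rho)$ and $\sum_{j,k}b_{jk}$ are at most $Cn$.

Now let $j\ne k$, and put $Z_t=\{Y_{j,t},Q_k\}$, so that $Y_{j,t}+Q_kY_{j,t}Q_k=Q_kZ_t=Z_tQ_k$. Expanding the quadratic function $q_{j,t}(\rho,\cdot)$ about its minimizer, we see that the integrand of $b_{jk}$ is
$$\tau(Z_t^*\rho Z_t)+t\,\tau(Z_t\rho Z_t^*)\ge2\sqrt t\,\|\rho^{1/4}Z_t\rho^{1/4}\|_2^2\ .$$
Therefore
$$\int_0^\infty(t^{1/6}+t^{-1/6})\,\|\rho^{1/4}Z_t\rho^{1/4}\|_2^2\,\frac{\mathrm dt}t\le Cb_{jk}\ .$$
On the other hand, \eqref{int3} with $x=\lambda_a/\lambda_b$, together with $\{Q_j,Q_k\}=0$, gives
$$\{\rho^{is}Q_j\rho^{-is},Q_k\}=\frac{\sinh\pi s}{i\pi}\int_0^\infty t^{is}Z_t\,\frac{\mathrm dt}t\ .$$
By the Schwarz inequality, the $(j,k)$ term of \eqref{anti} is at most $Cb_{jk}\sinh^2\pi s$.
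\end{proof}

\subsection{Four-point functions}

We shall meet traces in which $Q_j$ and $Q_k$ each occur twice, separated by powers of $X$ of total exponent $3$. It is convenient to record the positions of the generators on the cylinder $\C/3\mathbb Z$.

\begin{definition}
A \emph{chord} of length $\zeta$, where $\frac12\le\Re\zeta\le\frac32$, is a set $\{p,p+\zeta\}\subset\C/3\mathbb Z$. Suppose that the endpoints of two chords $\chi,\chi'$ have four distinct real parts. Represent them by $p_1,\dots,p_4$ with $\Re p_1<\dots<\Re p_4<\Re p_1+3$. For $j\ne k$, let $i_r=j$ if $p_r\in\chi$ and $i_r=k$ if $p_r\in\chi'$, and put
$$F_{jk}(\chi,\chi')=\pm\,\tau\big(Q_{i_1}X^{p_2-p_1}Q_{i_2}X^{p_3-p_2}Q_{i_3}X^{p_4-p_3}Q_{i_4}X^{3+p_1-p_4}\big)\ ,$$
with the minus sign exactly when the labels $j$ and $k$ alternate. A general pair of chords is \emph{admissible} if any two endpoints with the same real part coincide.
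\end{definition}

By H\"older's inequality $|F_{jk}|\le1$. Interchanging two neighboring labels $j$ and $k$ always changes the sign in the definition. Since $Q_jQ_k=-Q_kQ_j$, the function $F_{jk}$ extends continuously to admissible pairs.

The sign has the following meaning. Take the trace of a product of powers of $X$, apply $\sigma_j$ to the factors lying between the endpoints of $\chi$, and apply $\sigma_k$ to those between the endpoints of $\chi'$. The result is $F_{jk}(\chi,\chi')$. This is clear for nested or disjoint blocks of factors. For overlapping blocks it follows from
$$\sigma_j(A)\,\sigma_j\sigma_k(B)\,\sigma_k(A')=-Q_jAQ_kBQ_jA'Q_k\qquad(A,B,A'\text{ even})\ .$$

The next lemma says that one chord may be slid past the other.

\begin{lemma}\label{lem:slide}
If $(\chi,\chi')$ and $(\chi+\eta,\chi')$ are both admissible, then
$$\sum_{j\ne k}\big|F_{jk}(\chi+\eta,\chi')-F_{jk}(\chi,\chi')\big|=o(n^2)\ .$$
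\end{lemma}

\begin{proof}
The function $\Phi_{jk}(\xi)=F_{jk}(\chi+\xi,\chi')$ is bounded and holomorphic on the cylinder with at most four vertical lines removed, and has continuous boundary values from either side. Let $J_{jk}$ denote its jump across these lines.

On such a line, an endpoint of $\chi+\xi$ differs from an endpoint of $\chi'$ by an imaginary offset $is$. The other two endpoints may be in the same situation, in which case we interchange the two pairs one after the other. Each interchange contributes to $J_{jk}$ a term
$$\pm\,\tau\big(X^{w_1}ZX^{w_2}Q_{i}X^{w_3}Q_{i'}\big)\ ,\qquad Z=\{X^{is}Q_jX^{-is},Q_k\}\ ,$$
where $w_1+w_2+w_3=3$ and $\Re w_3\ge0$. The restriction on the lengths of chords gives $\Re w_1,\Re w_2\ge\frac12$. By H\"older's inequality, and then the three lines theorem applied to $w\mapsto X^{3w/4}ZX^{3w/4}$, this term is bounded by
$$\|X^{1/2}ZX^{1/2}\|_3\le\|Z\|_\infty^{1/3}\,\|\rho^{1/4}Z\rho^{1/4}\|_2^{2/3}\ .$$
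Since $\|Z\|_\infty\le2$, Lemma \ref{lem:anti} and Jensen's inequality show that $n^{-2}\sum_{j\ne k}|J_{jk}|$ is bounded by a sum of at most two terms of the form
\begin{equation}\label{jump}
\min\big\{2,\ Cn^{-1/3}|\sinh(\pi s/3)|^{2/3}\big\}\ .
\end{equation}

The kernel $G(\xi)=\frac\pi3\big(\cot\frac\pi3(\xi-\eta)-\cot\frac\pi3\xi\big)$ is $3$-periodic and decays exponentially in the vertical direction. If $0$ and $\eta$ are not on the lines, the residue theorem, applied between consecutive lines, gives
\begin{equation}\label{residue}
|\Phi_{jk}(\eta)-\Phi_{jk}(0)|\le\frac1{2\pi}\int_{\text{lines}}|J_{jk}(\xi)|\,|G(\xi)|\,|\mathrm d\xi|\ .
\end{equation}
If $0$ or $\eta$ lies on a line, then admissibility says that the offsets belonging to this line vanish at that point. By \eqref{jump}, the singularity of the integrand is then $O(|s|^{-1/3})$, uniformly as the point is approached horizontally. Hence \eqref{residue} remains true. The lemma follows from \eqref{jump} and \eqref{residue} by dominated convergence.
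\end{proof}

We use the lemma to move the two chords to opposite sides of the cylinder. Put
$$R_\zeta=\frac1n\sum_jX^{3/4-\zeta/2}\,\sigma_j(X^\zeta)\,X^{3/4-\zeta/2}\ .$$
Then
\begin{equation}\label{Rprop}
R_\zeta^*=R_{\bar\zeta}\ ,\qquad\tau(X^{3/2}R_\zeta)=M(\zeta)\ ,\qquad\|X^{3/2}\|_2=1\ .
\end{equation}
The terms $j\ne k$ of $\tau(R_\zeta R_{\zeta'})$ correspond to disjoint chords of lengths $\zeta$ and $\zeta'$, separated by two gaps of length $(3-\zeta-\zeta')/2$. This pair is admissible if $\Re(\zeta+\zeta')<3$ or $\zeta+\zeta'=3$. The terms $j=k$ contribute $O(1/n)$. In either of the two cases, therefore, every admissible pair $(\chi,\chi')$ with lengths $\zeta,\zeta'$ satisfies
\begin{equation}\label{factor}
\frac1{n^2}\sum_{j\ne k}F_{jk}(\chi,\chi')=\tau(R_\zeta R_{\zeta'})+o(1)\ .
\end{equation}

\subsection{Fluctuations of the number operator}

For $r=1,2$ let $u_r(w)=\tau(X^{3-w}L^rX^w)$. Note that $u_1(w)=\frac n2(M(1)-M(w))$.

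\begin{lemma}\label{lem:fluct}
The quantities $\tau\big(X(LX)^2\big)$, $u_2(1)$ and $u_2'(1)$ are all $o(n^2)$.
\end{lemma}

\begin{proof}
Let $H=V/(9\kappa)$. Testing \eqref{EL} against $XH^2$ gives $\tau(X^3H^2V)=2\tau(X^2H^2LX)+\tau(X^2L(XH^2))$. Inserting this in \eqref{hess}, we obtain
\begin{align*}
0\le\cH(XH)&=-\tau(X^2H^2LX)+2\tau\big(X^2H\,L(XH)\big)-\tau\big(X^2L(XH^2)\big)-\frac{9\kappa}2\tau(X^3H^2)\\
&=-u_1''(1)-\frac{9\kappa}2\tau(X^3H^2)\ .
\end{align*}
By \eqref{cauchy}, it follows that $\tau(X^3V^2)\le18\kappa n$. Testing \eqref{EL} against $LX$ now gives
\begin{equation}\label{v1v2}
2\tau\big(X(LX)^2\big)+u_2(1)=\tau(X^2V\,LX)\le\|X^{3/2}V\|_2\,\|X^{1/2}LX\|_2\le Cn^{3/2}\ .
\end{equation}
Next, for real $w\in[\frac12,\frac32]$, apply \eqref{factor} to two coincident chords of length $w$. By \eqref{Rprop},
$$\frac1{n^2}\sum_{j,k}\tau(X^{3-w}\sigma_j\sigma_kX^w)=\|R_w\|_2^2+o(1)\ge M(w)^2-o(1)\ .$$
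Hence $n^{-2}u_2(w)\ge\frac14(M(w)-M(1))^2-o(1)\ge-o(1)$. With \eqref{v1v2}, this proves the first two claims.

Finally, the holomorphic functions $n^{-2}u_2$ are bounded by $1$ for $0<\Re w<3$. Any subsequential limit is non-negative on $[\frac12,\frac32]$ and vanishes at $1$, so its derivative vanishes at $1$. The third claim follows from Montel's theorem.
\end{proof}

\subsection{The second variation in pair directions}

Fix $\theta\ge0$ and put $c=\cosh2\theta$. For $j\ne k$ and even $Y$ define
\begin{align*}
T_{jk}Y&=iQ_jQ_k\,(e^{-\theta}-e^\theta\sigma_j)(e^{-\theta}-e^\theta\sigma_k)Y\\
&=c\,\{iQ_jQ_k,Y\}-i(Q_jYQ_k-Q_kYQ_j)-i\sinh(2\theta)\,[Q_jQ_k,Y]\ .
\end{align*}
Our test directions are $A_{jk}=T_{jk}X$. The first two terms in the second line are self-adjoint when $Y$ is. Thus Lemma \ref{lem:EL} gives
\begin{equation}\label{Hpos}
\cH(A_{jk})\ge0\ .
\end{equation}
We need two algebraic identities. Since $\sigma_j$ and $\sigma_k$ change the sign of $Q_jQ_k$,
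\begin{equation}\label{LT}
L\,T_{jk}=T_{jk}\,(L+\sigma_j+\sigma_k)\ .
\end{equation}
Next, write $d_j=e^{-\theta}-e^\theta\sigma_j$ and $d_j'=e^\theta-e^{-\theta}\sigma_j$. Moving $Q_jQ_k$ to the right gives $T_{jk}Y=i(d_j'd_k'Y)Q_jQ_k$. As $Q_jQ_kWQ_jQ_k=-\sigma_j\sigma_kW$ for even $W$, we get
\begin{equation}\label{TWT}
(T_{jk}Y_1)\,W\,(T_{jk}Y_2)=(d_j'd_k'Y_1)\,(\sigma_j\sigma_kW)\,(d_jd_kY_2)\ .
\end{equation}

\begin{proposition}\label{prop:key}
For each fixed $c\ge1$,
\begin{multline}\label{key}
\frac{9\kappa}2\int_\R\big|M(\tfrac12+is)+M(\tfrac12-is)-2cM(\tfrac32+is)\big|^2\beta(s)\dd s\\
\le\big[1+M(1)-2cM(1)\big]\,\big[8M(1)-4c(1+M(1))-18\kappa M'(1)\big]+o(1)\ .
\end{multline}
\end{proposition}

\begin{proof}
We sum \eqref{Hpos} over $j\ne k$, and treat the terms of \eqref{hess} from right to left. Inequalities between complex quantities refer to their real parts.

\medskip\noindent\emph{Step 1: the last term.} For $x\in\R^n$, the operator $\sum_jx_jQ_j$ has norm $|x|$. By H\"older's inequality, for $0\le p\le3$ the real and imaginary parts of the $n\times n$ matrix $\tau(X^{3-p}Q_jX^pQ_k)$ have operator norm at most $1$. Their squared Hilbert-Schmidt norms are then at most $n$. Hence
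\begin{equation}\label{step1}
\sum_{j\ne k}|\tau(X^2A_{jk})|^2\le Cn\ .
\end{equation}

\medskip\noindent\emph{Step 2: the term $\cB$.} Let $\alpha=\frac12+is$. Denote the four factors of $X^\alpha\cdot X\cdot X^{\bar\alpha}\cdot X$ by $U,Y_1,W,Y_2$, and let superscripts on $\sigma_j$ indicate the factors on which it acts. Under the trace, the action on all four factors is trivial. By \eqref{TWT}, $\tau(X^\alpha A_{jk}X^{\bar\alpha}A_{jk})$ is therefore obtained from $\tau(UY_1WY_2)$ by applying
$$\sigma_j^U+\sigma_j^W-e^{-2\theta}\sigma_j^{Y_1W}-e^{2\theta}\sigma_j^{WY_2}\ ,$$
followed by the same operator with $k$ in place of $j$. This gives sixteen terms, each of which is a multiple of $F_{jk}$ at an admissible pair.

The blocks $U$ and $W$ give chords of lengths $\alpha$ and $\bar\alpha$. The other two blocks give chords of length $1+\bar\alpha$, which are also chords of the complementary length $1+\alpha$. We use the first description for the index $j$ and the second for $k$. Then \eqref{factor} applies to all sixteen terms, and with \eqref{Rprop} we obtain
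\begin{align}
\frac1{n^2}\sum_{j\ne k}\tau(X^\alpha A_{jk}X^{\bar\alpha}A_{jk})&=\|R_\alpha+R_{\bar\alpha}-2cR_{1+\alpha}\|_2^2+o(1)\nonumber\\
&\ge|M(\alpha)+M(\bar\alpha)-2cM(1+\alpha)|^2-o(1)\ .\label{step2}
\end{align}
Everything here is bounded uniformly in $s$ and $n$. By dominated convergence, $\frac{9\kappa}2n^{-2}\sum_{j\ne k}\cB(A_{jk})$ is at least the left side of \eqref{key}, up to $o(1)$.

\medskip\noindent\emph{Step 3: the polynomial terms.} Let $\sigma_j^{(r)}$ and $L_r$ denote $\sigma_j$ and $L$ acting on the $r$th factor of $\Cl^{\otimes3}$. For a polynomial $p$ in these commuting operators, let $\langle p\rangle_Y$ be the value of the functional $Y_1\otimes Y_2\otimes Y_3\mapsto\tau(Y_1Y_2Y_3)$ at $p(X\otimes X\otimes Y)$. Inside these brackets we may use the relation $\sigma_j^{(1)}\sigma_j^{(2)}\sigma_j^{(3)}=1$. Put
$$\Omega_j=1+\sigma_j^{(3)}-e^{-2\theta}\sigma_j^{(1)}-e^{2\theta}\sigma_j^{(2)}\ ,\qquad
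\Lambda[p]=\big\langle(L_1+L_2+L_3)p\big\rangle_X-\langle p\rangle_{XV}\ .$$
By \eqref{LT}, and \eqref{TWT} with $W=I$, the first two terms of $\cH(A_{jk})$ add up to
\begin{equation}\label{poly}
\Lambda\Big[\sum_{j\ne k}\Omega_j\Omega_k\Big]+2\sum_{j\ne k}\big\langle(\sigma_j^{(1)}+\sigma_j^{(2)})\Omega_j\Omega_k\big\rangle_X\ .
\end{equation}
Since $\sum_j\sigma_j=nM(1)-2L$, we have
$$\Omega:=\sum_j\Omega_j=nh+2e^{-2\theta}L_1+2e^{2\theta}L_2-2L_3\ ,\qquad h:=1+M(1)-2cM(1)\ .$$

We begin with the second term of \eqref{poly}. Inside the brackets,
$$(\sigma_j^{(1)}+\sigma_j^{(2)})\Omega_j=2(\sigma_j^{(1)}+\sigma_j^{(2)})-2c(1+\sigma_j^{(3)})\ .$$
Adding the terms $j=k$ costs $O(n)$, and leaves a product of two affine functions of the $L_r$. Now $\langle L_r\rangle_X=0$, and $\langle L_rL_{r'}\rangle_X=o(n^2)$ for all $r,r'$ by Lemma \ref{lem:fluct}. So the second term of \eqref{poly} is
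\begin{equation}\label{step3a}
n^2h\,\big[8M(1)-4c(1+M(1))\big]+o(n^2)\ .
\end{equation}

For the first term, we evaluate $\Lambda$ on monomials of degree at most two. Testing \eqref{EL} against $L^rX$ gives
\begin{gather*}
\Lambda[L_1^r]=\Lambda[L_2^r]=0\qquad(r=0,1,2)\ ,\\
\Lambda[L_3^r]=\tau(X^2V\,L^rX)-\tau\big(X^2L^r(XV)\big)=-9\kappa\,u_r'(1)\qquad(r=1,2)\ .
\end{gather*}
Thus $\Lambda[L_3]=\frac{9\kappa}2nM'(1)$, and $\Lambda[L_3^2]=o(n^2)$ by Lemma \ref{lem:fluct}. Comparison with \eqref{hess} shows that
\begin{equation}\label{L12}
\Lambda[L_1L_2]=\cH(LX)+\frac{9\kappa}2\cB(LX)\ge0\ .
\end{equation}
The bracket $\langle\cdot\rangle_X$ is invariant under cyclic permutations of the three factors. Hence
$$\Lambda[L_1L_3]-\Lambda[L_1L_2]=\tau\Big[(LX)X\big(V\,LX-L(VX)\big)\Big]=\frac12\sum_j\tau\Big[(LX)X(\sigma_jV-V)\,\sigma_jX\Big]\ .$$
In an eigenbasis of $X$ one sees that $\|X^{1/2}(\sigma_jV-V)\sigma_jX\|_2^2=81\kappa^2M_j''(2)$, which is bounded by \eqref{cauchy}. So the last display is at most $Cn\,\tau(X(LX)^2)^{1/2}=o(n^2)$ in absolute value. The same holds for its complex conjugate, which is $\Lambda[L_2L_3]-\Lambda[L_1L_2]$.

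Finally, inside the brackets $\Omega_j^2$ is a linear combination of $1$ and the $\sigma_j^{(r)}$, so that $\Lambda[\sum_j\Omega_j^2]=O(n)$. Expanding $\Omega^2$, we arrive at
\begin{equation}\label{step3b}
\Lambda\Big[\sum_{j\ne k}\Omega_j\Omega_k\Big]=-18\kappa n^2hM'(1)+(8-16c)\Lambda[L_1L_2]+o(n^2)\le-18\kappa n^2hM'(1)+o(n^2)\ ,
\end{equation}
where we used \eqref{L12} and $c\ge1$. The proposition follows from \eqref{Hpos}, \eqref{step1}, \eqref{step2}, \eqref{step3a} and \eqref{step3b}.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $\theta_\kappa>0$ be defined by $K(\theta_\kappa)=\kappa$. As $n\to\infty$, the measures $\nu$ of the maximizers converge weakly to $\delta_{\theta_\kappa}$. In particular, $\cE(\rho)/n\to\se(\theta_\kappa)$.
\end{proposition}

\begin{proof}
The measures are tight, by \eqref{spec} and the bound $\cI(\rho)\le Cn$. Let $\nu$ now denote a subsequential limit, and define $M$ from it by \eqref{spec}. Then $0<M(1)\le1$, and \eqref{key} holds for every $c\ge1$ without the error term.

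The first factor on the right of \eqref{key} vanishes at $c_0=(1+M(1))/(2M(1))\ge1$. Hence the left side vanishes at $c_0$, which means that
$$\int\cos(2s\xi)\,\frac{\cosh2\xi-c_0}{\cosh3\xi}\dd\nu(\xi)=0\qquad\text{for all }s\in\R\ .$$
A finite signed measure on $[0,\infty)$ is determined by its cosine transform. Therefore $\nu=\delta_{\theta_0}$, where $\cosh2\theta_0=c_0$.

If $\theta_0=0$, then $M\equiv1$, and \eqref{key} reads $18\kappa(c-1)^2\le16(c-1)^2$. This contradicts $\kappa>8/9$, so $c_0>1$. The right side of \eqref{key} is then non-negative on both sides of $c_0$, while its first factor changes sign there. Hence the second factor vanishes at $c_0$. With $M(1)=\cosh\theta_0/\cosh3\theta_0$ and $M'(1)=-2\theta_0\sinh\theta_0/\cosh3\theta_0$, this says that
$$36\kappa\,\theta_0\sinh\theta_0=8\cosh\theta_0\sinh^22\theta_0\ ,$$
that is, $\kappa=K(\theta_0)$.
\end{proof}

\section{Sharp entropy dissipation for even densities}

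\subsection{A cubic logarithmic Sobolev inequality}

We now return from large $n$ to fixed $n$.

\begin{theorem}\label{thm:cubic}
Let $n\ge1$ and $\rho\in\Dens^\ev$. If $\cE(\rho)=n\,\se(\theta)$ with $0<\theta<\infty$, then $S(\rho)\le n\,\sh(\theta)$.
\end{theorem}

\begin{proof}
For $0\le x<9/8$ let
$$f_n(x)=\frac1n\max_{\Dens^\ev}\,(S-x\cE)\ ,\qquad f(x)=\sup_{\xi\ge0}\,\big(\sh(\xi)-x\,\se(\xi)\big)\ .$$
These functions are convex and $\frac12$-Lipschitz. Since $\se'=K\sh'$ with $K$ increasing, for $x>0$ the supremum is attained at $\xi=\theta_{1/x}$, and $f'(x)=-\se(\theta_{1/x})$. Wherever $f_n$ is differentiable, $-nf_n'(x)$ is the value of $\cE$ at a maximizer. Proposition \ref{prop:limit}, with $\kappa=1/x$, thus shows that $f_n'\to f'$ almost everywhere. For even $n$ we have $f_n(0)=\frac12\log2=f(0)$ by \eqref{maxS}. Hence $f_n\to f$ along even $n$.

Even elements built from disjoint sets of generators commute, and $\tau$ factorizes over them. Consequently $S$ and $\cE$ are additive over products of such densities. This gives $f_n\le f_{2kn}$ for all $k$, and so $f_n\le f$ for every $n$. At $x=1/K(\theta)$ this is the assertion.
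\end{proof}

\subsection{Gaussians dissipate the least entropy}

The passage from $\cE$ to $\cI$ uses a nonlinear Stroock-Varopoulos inequality; compare \cite{PS19} for the discrete cube.

\begin{theorem}[Sharp entropy dissipation]\label{thm:diss}
Let $\rho\in\Dens^\ev$, and define $z\in[0,1]$ by $S(\rho)=\frac n2\phi(z)$. If $\rho$ is invertible, then
\begin{equation}\label{mlsi}
\cI(\rho)\ge n\,z\arctanh(z)\ge4S(\rho)\ .
\end{equation}
In all cases,
\begin{equation}\label{decay}
S(\cP_t\rho)\le\frac n2\,\phi(e^{-2t}z)\le e^{-4t}S(\rho)\qquad\text{for all }t\ge0\ .
\end{equation}
For even $n$, $\gamma_z$ gives equality in the first inequalities of \eqref{mlsi} and \eqref{decay}.
\end{theorem}

\begin{proof}
We may assume that $\rho$ is invertible and $\rho\ne I$. Then $\rho$ does not commute with all the $Q_j$, so $\nu\ne\delta_0$, and $\cE(\rho)=n\,\se(\theta)$ with $0<\theta<\infty$. By Theorem \ref{thm:cubic}, $z\le\tanh3\theta$. By Lemma \ref{lem:calc}, $3\xi\tanh3\xi$ is a convex function of $\se(\xi)$. Jensen's inequality in \eqref{spec} therefore gives
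$$\cI(\rho)\ge n\,3\theta\tanh3\theta\ge n\,z\arctanh(z)\ .$$
Define $z(t)\in(0,1)$ by $S(\cP_t\rho)=\frac n2\phi(z(t))$. Then
\begin{equation}\label{zdot}
\cI(\cP_t\rho)=-\frac n2\arctanh(z(t))\,\dot z(t)\ ,
\end{equation}
so what we have just proved says that $\dot z\le-2z$. This gives the first inequality in \eqref{decay}. The second inequalities in \eqref{mlsi} and \eqref{decay} follow from the series $\phi(z)=\sum_{k\ge1}z^{2k}/(2k(2k-1))$. The equality cases follow from $\cP_t\gamma_z=\gamma_{e^{-2t}z}$.
\end{proof}

\begin{remark}
For $n=2m$, the von Neumann entropy of the corresponding state of $m$ modes is $m\log2-S(\rho)$. Thus \eqref{decay} determines the minimum output entropy of $\cP_t$ over even inputs of any given entropy. The case $z=1$ shows that Bravyi's value for the minimum over even Gaussian inputs \cite[Section IV.A]{Br05} is the minimum over all even inputs, when the attenuation coefficients are equal.
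\end{remark}

\section{The Talagrand inequality and the diameter}

\subsection{Even densities}

We can now prove our main theorem, by following the flow as in \cite{OV00,CM14}. For $0\le s\le\frac n2\log2$, define
$$W_n(s)=\frac{\sqrt n}2\,\ell(z)\ ,\qquad\text{where }z\in[0,1]\text{ solves }\ \frac n2\,\phi(z)=s\ .$$

\begin{theorem}[Optimal Talagrand inequality]\label{thm:tal}
For all $n$ and all $\rho\in\Dens^\ev$,
\begin{equation}\label{tal}
d(\rho,I)\le W_n(S(\rho))\le\sqrt{S(\rho)}\ .
\end{equation}
For even $n$, the first inequality is an equality for every $\gamma_z$, hence at every value of the entropy, and
\begin{equation}\label{diam}
\diam(\Dens^\ev)=\sqrt n\int_0^1\sqrt{\frac{\arctanh(y)}y}\dd y\ .
\end{equation}
For each $n\ge2$, the constant $1$ in $d(\rho,I)^2\le S(\rho)$ is optimal.
\end{theorem}

\begin{proof}
Let $\rho\ne I$ be invertible. By \eqref{mlsi} and \eqref{zdot}, the speed of $\cP_t\rho$ satisfies
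$$\sqrt{\cI(\cP_t\rho)}\le\frac{\cI(\cP_t\rho)}{\sqrt{n\,z(t)\arctanh(z(t))}}=-\frac{\sqrt n}2\,\frac{\mathrm d}{\mathrm dt}\ell(z(t))\ .$$
Integration over $(0,\infty)$ gives the first inequality. The second amounts to $\ell\le\sqrt{2\phi}$, which follows by comparing derivatives, since $2\phi(z)\le z\arctanh(z)$.

For even $n$, Lemma \ref{lem:lower} gives the equality case, and also $d(\gamma_1,\gamma_{-1})\ge\ell(1)\sqrt n$. The matching upper bound on the diameter follows from \eqref{tal} and the triangle inequality. Finally, for any $n\ge2$ the same lemma gives $d(\gamma_z,I)^2/S(\gamma_z)\ge\ell(z)^2/(2\phi(z))$, which tends to $1$ as $z\to0$.
\end{proof}

\subsection{The entropy carried by the odd part}

For $\rho\in\Dens$ let $\rho^\ev=\frac12(\rho+\Gamma\rho)$. The difference $S(\rho)-S(\rho^\ev)$ is the relative entropy of $\rho$ with respect to $\rho^\ev$. It lies between $0$ and $\log2$, because $\rho\le2\rho^\ev$. We show that it decays along the flow, uniformly in $n$. The argument uses anticommuting copies of an odd observable, as in Fermionic de Finetti theorems \cite{KZE17}.

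\begin{lemma}\label{lem:odd}
For all $\rho\in\Dens$ and $t\ge0$, we have $S(\cP_t\rho)\le S(\cP_t\rho^\ev)+(4+2t)e^{-2t}$.
\end{lemma}

\begin{proof}
We may assume that $\rho$ is invertible. By the monotonicity of relative entropy, $S(\cP_t\rho)-S(\cP_t\rho^\ev)$ is non-increasing in $t$. Since $\lfloor e^{2t}\rfloor\ge\frac12e^{2t}$, it suffices to bound this difference by $(2+\frac12\log k)/k$ when $e^{2t}=k$ is an integer.

Write $\cP_t\rho=\omega+B$ with $\omega$ even and $B$ odd. In a Clifford algebra with $nk$ generators $Q_{j,r}$, consider the embeddings of $\Cl$ given by
$$\iota_r(Q_j)=Q_{j,r}\quad(1\le r\le k)\ ,\qquad\iota(Q_j)=\frac1{\sqrt k}\sum_rQ_{j,r}\ .$$
One checks on monomials that $\tau(\iota(\rho)\iota_r(A))=\tau((\cP_t\rho)A)$. If $A$ is odd and self-adjoint, then the $\iota_r(A)$ anticommute. Hence
$$k^2\tau(BA)^2=\tau\Big(\iota(\rho)\sum_r\iota_r(A)\Big)^2\le\tau\Big(\iota(\rho)\sum_r\iota_r(A^2)\Big)=k\,\tau(\omega A^2)\ .$$
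We choose $A$ to solve $\{\omega,A\}=2B$. In an eigenbasis of $\omega$, put $p_{ab}=2|B_{ab}|^2/(\lambda_a+\lambda_b)$ and $x_{ab}=\frac12\log(\lambda_a/\lambda_b)$. Then $\tau(BA)=\tau(\omega A^2)=\sum'p_{ab}$. Using also $-\omega\le B\le\omega$, we find
\begin{equation}\label{pab}
\nsum p_{ab}\le\frac1k\ ,\qquad\nsum p_{ab}\cosh^2x_{ab}=\tau(B\omega^{-1}B)\le1\ .
\end{equation}

The second derivative of $S$ at $\omega$ in the direction $B$ is
$$S''_\omega(B)=\int_0^\infty\tau\big[B(\omega+y)^{-1}B(\omega+y)^{-1}\big]\dd y=\nsum p_{ab}\,x_{ab}\coth x_{ab}\ .$$
It is decreasing in $\omega$ and homogeneous of degree $-1$. The first derivative vanishes by parity, and $\omega+sB\ge(1-s)\omega$. Taylor's formula therefore gives
$$S(\omega+B)-S(\omega)=\int_0^1(1-s)\,S''_{\omega+sB}(B)\dd s\le S''_\omega(B)\ .$$
The desired bound now follows from \eqref{pab} and
$$x\coth x\le1+\log(2\cosh x)\le\frac12+\log2+\frac12\log k+\frac{\cosh^2x}{2k}\ .\qedhere$$
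\end{proof}

\subsection{The diameter of $\Dens$}

\begin{theorem}\label{thm:all}
There is an absolute constant $C$ such that for all $n$, all $\rho\in\Dens$ and all $s$ with $S(\rho^\ev)\le s\le\frac n2\log2$,
\begin{equation}\label{all}
d(\rho,I)\le W_n(s)+C\,\frac{\log^2(2+s)}{\sqrt{1+s}}\ .
\end{equation}
Consequently, for another absolute constant $C$,
\begin{equation}\label{all2}
d(\rho,I)^2\le S(\rho)+C\log^2(2+S(\rho))
\qquad\text{and}\qquad
\big|\diam(\Dens)-\ell(1)\sqrt n\,\big|\le C\,\frac{\log^2(1+n)}{\sqrt n}\ .
\end{equation}
\end{theorem}

\begin{proof}
If $s\le1$, then $S(\rho)\le2$, and \eqref{all} follows from \eqref{old}. So we may assume that $s>1$ and, by continuity, that $\rho$ is invertible and $s=\frac n2\phi(z)$ with $z<1$. Put $z_t=e^{-2t}z$ and
$$E(t)=\frac n2\,\phi(z_t)+(4+2t)e^{-2t}\ ,\qquad g(t)=\sqrt{n\,z_t\arctanh(z_t)}\ .$$
By Theorem \ref{thm:diss} and Lemma \ref{lem:odd}, $S(\cP_t\rho)\le E(t)$. The function $g$ is decreasing, and
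$$-\dot E=g^2+(6+4t)e^{-2t}\ ,\qquad g(t)\ge\sqrt s\,e^{-2t}\ ,\qquad\int_0^\infty g\dd t=W_n(s)\ .$$
Let $T=\frac12\log s$, so that $E(T)\le(5+2T)/s$ and $g(T)\ge s^{-1/2}$. Since $E(t)-S(\cP_t\rho)$ is non-negative and $1/g$ is increasing, an integration by parts gives
$$\int_0^T\frac{\cI(\cP_t\rho)}{g}\dd t\le\int_0^T\frac{-\dot E}g\dd t+\frac{E(T)}{g(T)}\le W_n(s)+\frac{2T^2+8T+5}{\sqrt s}\ .$$
We use $\sqrt{\cI}\le\frac12(g+\cI/g)$ up to time $T$, and \eqref{old} for the remaining distance. The result is
$$d(\rho,I)\le\int_0^T\sqrt{\cI(\cP_t\rho)}\dd t+\sqrt{2E(T)}\le W_n(s)+C\,\frac{(1+T)^2}{\sqrt s}\ ,$$
which proves \eqref{all}.

The first part of \eqref{all2} follows on taking $s=\min\{S(\rho),\frac n2\log2\}$ and using $W_n(s)\le\sqrt s$. The choice $s=\frac n2\log2$ gives the upper bound on the diameter, and Lemma \ref{lem:lower} gives the lower bound $\ell(1)\sqrt{n-1}$.
\end{proof}

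\begin{remark}
The coefficient $1$ of $S(\rho)$ in \eqref{all2} is optimal, as one sees from $\gamma_z$ with $z$ small and $n$ large. Some additive error is needed, because of the densities $I+\eps Q_1$. However, we have not determined the exact extremal values on $\Dens$, or on $\Dens^\ev$ when $n$ is odd. In view of \cite{Br05} one expects Gaussian optimizers in these cases too, with one factor $I+yQ_1$ in the case of $\Dens$. Our reduction to large $n$ does not detect such effects of order one.
\end{remark}

\begin{remark}
It is natural to ask whether the inequality of Carlen and Lieb itself improves by a factor of two on $\Dens^\ev$, that is, whether $S(\rho)\le\tau(\rho^{1/2}\Num\rho^{1/2})$ for even $\rho$. The argument of Section \ref{sec:var} depends on the exponent $1/3$, and we leave this question open.
\end{remark}

\appendix
\section{Some identities in one variable}

We used the following classical integrals, valid for $x,y>0$, $0<p<1$ and real $s$:
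\begin{align}
xy\,\frac{\log x-\log y}{x-y}&=\int_\R x^{1/2+is}y^{1/2-is}\,\frac{\pi}{2\cosh^2\pi s}\dd s\ ,\label{int1}\\
x^{1-p}y^p&=\frac{\sin\pi p}\pi\int_0^\infty\frac{txy}{x+ty}\,t^{-p-1}\dd t\ ,\label{int2}\\
x^{is}-1&=\frac{\sinh\pi s}{i\pi}\int_0^\infty t^{is}\Big(\frac t{t+x}-\frac t{t+1}\Big)\frac{\mathrm dt}t\ .\label{int3}
\end{align}
The first is the Fourier representation of $\xi/\sinh\xi$ at $\xi=\frac12\log(x/y)$. The other two follow from $\int_0^\infty t^{-p}(t+x)^{-1}\dd t=\pi x^{-p}/\sin\pi p$, the last one by subtraction and analytic continuation in $p$.

\begin{lemma}\label{lem:calc}
The functions in \eqref{ehK} satisfy $\se'=K\sh'$, and $K$ increases strictly from $8/9$ to $\infty$ on $(0,\infty)$. Moreover, $3\theta\tanh3\theta$ is a convex function of $\se(\theta)$.
\end{lemma}

\begin{proof}
Differentiation gives
$$\sh'(\theta)=\frac{9\theta}{2\cosh^23\theta}\ ,\qquad\se'(\theta)=\frac{\sinh4\theta+2\sinh2\theta}{2\cosh^23\theta}\ ,\qquad(3\theta\tanh3\theta)'=\frac{3(\sinh6\theta+6\theta)}{2\cosh^23\theta}\ .$$
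The claims about $K$ follow from $\sinh4\theta+2\sinh2\theta=8\sinh\theta\cosh^3\theta$.

For the convexity we need $(\sinh6\theta+6\theta)/(\sinh4\theta+2\sinh2\theta)$ to be increasing. The numerator and denominator are odd power series with positive coefficients. The ratio of their coefficients of $\theta^k$ is $3/2$ for $k=1$, and $6^k/(4^k+2^{k+1})$ for odd $k\ge3$. These ratios increase with $k$, and therefore the quotient increases with $\theta$.
\end{proof}

\end{document}
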